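\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\isom}{\cong}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title[The Kummerian property via a universal 1-cocycle]
{The Kummerian Property via a Universal 1-Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efrat and Quadrelli proved that the maximal pro-$p$ Galois group of a field containing a root of unity of order $p$ (of order $4$ if $p=2$), together with its cyclotomic character, is Kummerian.
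They also characterized this property in terms of covers, cohomology and 1-cocycles.
We give a short proof of these results, by writing down one 1-cocycle through which all the others factor.
The only cohomological theorem used is Hilbert's Theorem 90, and the groups need not be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime number and let $F$ be a field containing a root of unity of order $p$.
It is not known which pro-$p$ groups can occur as the maximal pro-$p$ Galois group $G_F(p)$ of such a field, but several necessary conditions are available.
A finite subgroup of $G_F(p)$ has order at most $2$ \cite{Bec74}, the mod $p$ cohomology ring is quadratic by the theorem of Rost and Voevodsky \cite{Voe11}, and no triple Massey product of degree one classes is essential \cite{Mat14}.

Efrat and Quadrelli \cite{EQ19} found a further condition, which involves the cyclotomic character.
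To a pair $\calG=(G,\theta)$, with $G$ a pro-$p$ group and $\theta\colon G\to1+p\dbZ_p$ a continuous homomorphism, they attach a normal subgroup $K(\calG)\leq\Ker(\theta)$, and they call $\calG$ {\sl Kummerian} when $\Ker(\theta)/K(\calG)$ is a free abelian pro-$p$ group.
Their main theorem \cite[Th.~4.2]{EQ19} says that the pair $\calG_F$ of a field $F$ as above, with $\sqrt{-1}\in F$ if $p=2$, is Kummerian, and that the fixed field of $K(\calG_F)$ is the maximal $p$-radical extension $F(\sqrt[p^\infty]{F})$.
For finitely generated pairs they give a number of equivalent forms of the property \cite[Th.~5.6, Th.~7.1, Cor.~7.4, Th.~7.7]{EQ19}, and use one of them to exclude certain relations in $G_F(p)$ \cite[Th.~8.1]{EQ19}.

We are aware of two earlier proofs that $\calG_F$ is Kummerian.
The first, in \cite[\S4]{EQ19}, computes the conjugation action in $\Gal(F(\sqrt[p^\infty]{F})/F)$, takes a limit of Kummer pairings over $F(\mu_{p^\infty})$, and then compares two semi-direct products through their Frattini quotients.
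The second starts from Labute's observation \cite[p.~131]{Lab67} that the maps $H^1(G_F(p),\mu_{p^n})\to H^1(G_F(p),\mu_p)$ are onto.
It then needs the cohomological criterion \cite[Th.~7.1]{EQ19}, which is proved with the five term sequence, the vanishing of $H^2(\dbZ_p,-)$ and the snake lemma.
That criterion was extended to infinitely generated groups by Quadrelli \cite{Qua19}; see \cite[Prop.~2.6]{QW22}.

In this note all of the above results are derived from one formula.
Suppose that $\Img(\theta)$ is torsion free, so that $G=\Ker(\theta)\rtimes C$ with $C$ procyclic.
Then
\[
u(ht)=\bigl(hK(\calG),\ \theta(t)-1\bigr),\qquad h\in\Ker(\theta),\ t\in C,
\]
defines a 1-cocycle with values in an abelian pro-$p$ group $B$, which is $\Ker(\theta)/K(\calG)$ plus at most one copy of $\dbZ_p$.
Its zero set is $K(\calG)$, and every 1-cocycle for the action given by $\theta$ factors uniquely through it (Proposition~\ref{prop:universal}).
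In the Galois case, Hilbert's Theorem 90 therefore says that the characters of $B$ are given by the radicals over $F$.
Since characters separate points, $K(\calG_F)$ is the group fixing all radicals.
Since a $p$-th root of a radical is a radical, $B$ is torsion free.
This is the whole proof of the main theorem (Theorem~\ref{thm:Galois}).

The equivalent forms of the Kummerian property become, in the same way, elementary statements about the abelian group $B$ (Theorem~\ref{thm:equivalences}).
This replaces the analysis of covers in \cite[\S5]{EQ19} and the cohomological arguments of \cite[\S7]{EQ19}, and does not depend on Labute's lifting criterion \cite[Prop.~6]{Lab67}.
The application to relations is recalled in \S\ref{sec:not Galois}.

The theorems themselves are those of \cite{EQ19}, apart from the removal of finite generation, and some of the ingredients are also known.
The description of radicals by 1-cocycles with values in roots of unity is basic in cogalois theory \cite{BRV91}, \cite{AB05}.
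That a universal 1-cocycle exists is a formal fact, usually expressed through the augmentation ideal; see \cite[\S3.1.1]{Bas13} for the profinite setting.
The splitting of $G$ and the vanishing of 1-cocycles on $K(\calG)$ appear in \cite[Prop.~3.3, Lemma~6.3]{EQ19}.
What we add is the explicit form of the universal cocycle, and the proofs that result from it.

\section{Cyclotomic pro-$p$ pairs}
\label{sec:pairs}

Subgroups of pro-$p$ groups are understood to be closed, and homomorphisms and 1-cocycles to be continuous.
We write $\Frat(G)=G^p[G,G]$, and use the following standard facts (see \cite[\S2.8, \S2.9, \S4.3]{RZ10}).
\begin{itemize}
\item
The homomorphisms from an abelian pro-$p$ group to $\dbQ_p/\dbZ_p$ separate its points.
\item
An abelian pro-$p$ group is torsion free if and only if it is {\sl free abelian}, that is, a direct product of copies of $\dbZ_p$.
\item
A subgroup of a pro-$p$ group $G$ which maps onto $G/\Frat(G)$ is equal to $G$ (the Frattini argument).
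\end{itemize}

Our terminology is that of \cite{EQ19}.
A {\sl cyclotomic pro-$p$ pair} $\calG=(G,\theta)$ is a pro-$p$ group $G$ with a homomorphism $\theta\colon G\to1+p\dbZ_p$.
It is {\sl torsion free} if $\Img(\theta)$ is torsion free, which is automatic for $p\neq2$.
A {\sl morphism} $(G',\theta')\to(G,\theta)$ is a homomorphism $\varphi\colon G'\to G$ with $\theta'=\theta\circ\varphi$, and it is a {\sl cover} if it induces an isomorphism of the Frattini quotients.
If $H\leq\Ker(\theta)$ is normal in $G$, then $\calG/H$ denotes $G/H$ with the character induced by $\theta$.
If $A$ is an abelian pro-$p$ group, then $A\rtimes\calG$ denotes the group $A\rtimes G$, in which $g\in G$ acts on $A$ as the scalar $\theta(g)$, with the character $(a,g)\mapsto\theta(g)$.

For a pair $\calG=(G,\theta)$ we abbreviate
\[
N=\Ker(\theta),\qquad
K=K(\calG)=\bigl\langle h^{-\theta(g)}ghg\inv\bigm| g\in G,\ h\in N\bigr\rangle,\qquad
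A=N/K.
\]
The displayed generators lie in $N$ and are permuted by conjugation, so $K$ is normal in $G$.
By construction, conjugation by $g\in G$ raises each element of $A$ to the power $\theta(g)$.
Taking $g\in N$ shows that $A$ is abelian, and we write it additively from now on.

\begin{defin}[{\cite[Def.~3.4]{EQ19}}]
The pair $\calG$ is {\sl Kummerian} if $A$ is a free abelian pro-$p$ group.
\end{defin}

Suppose that $\calG$ is torsion free.
As $1+p\dbZ_p$ is isomorphic to $\dbZ_p$ or to $\dbZ/2\times\dbZ_2$, the group $\Img(\theta)$ is either trivial or isomorphic to $\dbZ_p$.
Choose $\sigma\in G$ such that $\theta(\sigma)$ generates it, with $\sigma=1$ if $\theta=1$.
Then $\theta$ maps $C=\langle\sigma\rangle$ isomorphically onto $\Img(\theta)$, and so
\begin{equation}
\label{eq:split}
G=N\rtimes C,\qquad \calG/K\isom A\rtimes(\calG/N).
\end{equation}

\section{The universal 1-cocycle}
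\label{sec:universal}

Let $\calG=(G,\theta)$ be a torsion free cyclotomic pro-$p$ pair.
By a {\sl module} we mean an abelian pro-$p$ group or a discrete abelian $p$-torsion group.
Such a group $M$ is a $\dbZ_p$-module, and we always let $G$ act on it through $\theta$.
Thus a {\sl 1-cocycle} is a continuous map $c\colon G\to M$ with
\[
c(gg')=c(g)+\theta(g)c(g')\qquad(g,g'\in G).
\]
This identity gives $c(1)=0$ and $c(g\inv)=-\theta(g)\inv c(g)$, so the zero set of $c$ is a subgroup of $G$.
In particular, two 1-cocycles which agree on a set of generators of $G$ are equal.

With $\sigma$ and $C$ as in \eqref{eq:split}, let $I$ be the ideal $(\theta(\sigma)-1)\dbZ_p$ of $\dbZ_p$.
It contains $\theta(t)-1$ for every $t\in C$.
We define a continuous map
\[
u\colon G\longrightarrow B=A\oplus I,\qquad
u(ht)=\bigl(hK,\ \theta(t)-1\bigr)\quad(h\in N,\ t\in C).
\]
Since $I$ is $0$ or isomorphic to $\dbZ_p$,
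\begin{equation}
\label{eq:B}
\calG\text{ is Kummerian if and only if }B\text{ is torsion free.}
\end{equation}

\begin{prop}
\label{prop:universal}
The map $u$ is a 1-cocycle, and $u\inv(\{0\})=K$.
For every module $M$, the map $f\mapsto f\circ u$ is a bijection from the homomorphisms $B\to M$ to the 1-cocycles $G\to M$.
\end{prop}
\begin{proof}
For $h,h'\in N$ and $t,t'\in C$ we have $ht\cdot h't'=(h\cdot th't\inv)\cdot tt'$, and $t$ acts on $A$ as the scalar $\theta(t)=\theta(ht)$.
Hence the first coordinate of $u$ is a 1-cocycle.
The second coordinate is the coboundary $g\mapsto\theta(g)-1$.
As $\theta$ is injective on $C$, we have $u(ht)=0$ exactly when $h\in K$ and $t=1$.

A homomorphism $f\colon B\to M$ is $\dbZ_p$-linear, so $f\circ u$ is a 1-cocycle.
It determines $f$, because $u(N)$ and $u(\sigma)$ generate $B$.

Conversely, let $c\colon G\to M$ be a 1-cocycle.
Its restriction to $N$ is a homomorphism, and for $g\in G$ and $h\in N$,
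\[
c(ghg\inv)=c(g)+\theta(g)c(h)+\theta(g)c(g\inv)=\theta(g)c(h)=c(h^{\theta(g)}).
\]
So $c$ vanishes on $K$, and we may define a homomorphism $f\colon B\to M$ by
\[
f\bigl(hK,\ \lambda(\theta(\sigma)-1)\bigr)=c(h)+\lambda c(\sigma)\qquad(h\in N,\ \lambda\in\dbZ_p).
\]
(If $\theta=1$, then $\sigma=1$ and the last term is $0$.)
The 1-cocycles $c$ and $f\circ u$ agree on $N$ and at $\sigma$, hence on $G$.
\end{proof}

\section{The Galois case}
\label{sec:Galois}

Let $F$ be a field containing a root of unity of order $p$, let $F(p)$ be its maximal pro-$p$ Galois extension, and let $G_F(p)=\Gal(F(p)/F)$.
Recall that $F(p)$ has no Galois extension of degree $p$.
Hence it contains the $p$-th roots of all its elements, and $E(p)=F(p)$ for every field $F\subseteq E\subseteq F(p)$.
In particular, $F(p)$ contains the group $\mu_{p^\infty}\isom\dbQ_p/\dbZ_p$ of roots of unity of $p$-power order.
The cyclotomic character $\theta_{F,p}\colon G_F(p)\to1+p\dbZ_p$ is defined by $g(\zeta)=\zeta^{\theta_{F,p}(g)}$ for $\zeta\in\mu_{p^\infty}$, and we set $\calG_F=(G_F(p),\theta_{F,p})$.
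If $E/F$ is Galois and $F(\mu_{p^\infty})\subseteq E\subseteq F(p)$, we put $\calG(E/F)=\calG_F/G_E(p)$.

The pair $\calG_F$ is torsion free if $p\neq2$.
It is also torsion free if $p=2$ and $\sqrt{-1}\in F$, for then $\Img(\theta_{F,2})\subseteq1+4\dbZ_2$.
So the next theorem contains \cite[Th.~4.2]{EQ19}.

We use Hilbert's Theorem 90 in the following form \cite[Th.~6.2.1]{NSW08}: every 1-cocycle of $G_F(p)$ with values in the discrete group $F(p)^\times$ is $g\mapsto g(a)/a$ for some $a\in F(p)^\times$.

\begin{thm}
\label{thm:Galois}
Suppose that $\calG_F$ is torsion free, and let $E=F(\sqrt[p^\infty]{F})$ be generated by all $p^n$-th roots, $n\geq1$, of all elements of $F$.
Then:
\begin{enumerate}
\item[(a)]
$K(\calG_F)=G_E(p)$, and $\calG_E=(K(\calG_F),1)$.
\item[(b)]
$\calG_F$ is Kummerian.
\item[(c)]
$A=\Gal(E/F(\mu_{p^\infty}))$ is a free abelian pro-$p$ group, and
\[
\calG(E/F)\isom A\rtimes\calG(F(\mu_{p^\infty})/F).
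\]
\end{enumerate}
\end{thm}
\begin{proof}
Write $G=G_F(p)$, let $u\colon G\to B$ be as in \S\ref{sec:universal}, and consider the group of radicals
\[
D=\{a\in F(p)^\times\mid a^{p^n}\in F\text{ for some }n\geq1\}.
\]
Then $E=F(D)$ and $D=D^p$.

For $a\in D$, the map $g\mapsto g(a)/a$ is a 1-cocycle $G\to\mu_{p^\infty}$.
Conversely, a 1-cocycle $G\to\mu_{p^\infty}$ has finite image, so its values lie in some $\mu_{p^n}$.
By Hilbert's Theorem 90 it is $g\mapsto g(a)/a$ with $a\in F(p)^\times$, and $a\in D$ because $G$ fixes $a^{p^n}$.
By Proposition~\ref{prop:universal}, the homomorphisms $B\to\mu_{p^\infty}$ are therefore exactly the maps $\chi_a$, $a\in D$, determined by
\[
\chi_a(u(g))=g(a)/a\qquad(g\in G).
\]
In particular, the $\chi_a$ separate the points of $B$.

\medskip

(a) \quad
For $g\in G$ we have
\[
g\in K(\calG_F)\iff u(g)=0\iff g(a)=a\text{ for all }a\in D\iff g\in G_E(p).
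\]
The cyclotomic character of $E$ is trivial, since $\mu_{p^\infty}\subseteq E$.

\medskip

(b) \quad
Let $b\in B$ satisfy $pb=0$.
Then $\chi_{a^p}(b)=\chi_a(b)^p=1$ for all $a\in D$.
As $D=D^p$, it follows that $b=0$.
Now use \eqref{eq:B}.

\medskip

(c) \quad
The fixed field of $\Ker(\theta_{F,p})$ is $F(\mu_{p^\infty})$.
In view of (a), the two assertions are restatements of (b) and \eqref{eq:split}.
\end{proof}

\section{Kummerian pairs and 1-cocycles}
\label{sec:equivalences}

We return to an arbitrary torsion free pair $\calG=(G,\theta)$, with $u\colon G\to B$ as in \S\ref{sec:universal}.

\begin{lem}
\label{lem:Frattini}
The map $u$ induces an isomorphism $G/\Frat(G)\to B/pB$.
\end{lem}
\begin{proof}
As $\theta\equiv1\pmod p$, a 1-cocycle into a module of exponent $p$ is the same thing as a homomorphism.
So $u$ induces a homomorphism $G/\Frat(G)\to B/pB$, which is onto since $u(G)$ generates $B$.
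By Proposition~\ref{prop:universal}, the projection $G\to G/\Frat(G)$ factors through $u$, and this provides a left inverse.
\end{proof}

The next observation is \cite[Lemma~2.3]{EQ19}; we include a proof.

\begin{lem}
\label{lem:abelian}
Let $\psi\colon P'\to P$ be a homomorphism of abelian pro-$p$ groups, with $P$ torsion free.
If $\psi$ induces an isomorphism $P'/pP'\to P/pP$, then $\psi$ is an isomorphism.
\end{lem}
\begin{proof}
An element of $\Ker(\psi)$ has the form $pb$, and $\psi(b)=0$ because $P$ is torsion free.
Thus $\Ker(\psi)=p\Ker(\psi)$.
The Frattini argument now shows both that $\Ker(\psi)=0$ and that $\psi$ is onto.
\end{proof}

Fix a {\sl minimal generating set} $X$ of $G$.
By this we mean a subset converging to $1$ (every open subgroup contains all but finitely many of its elements) which induces an isomorphism $(\dbZ/p)^X\to G/\Frat(G)$.
Every pro-$p$ group has such a set and is generated by it \cite[\S3.9]{NSW08}.
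When $G$ is finitely generated, $X$ is finite and all convergence conditions below are vacuous.

For finitely generated $G$, conditions (a)--(f) of the following theorem are those of \cite[Th.~5.6]{EQ19}, while (g), (h), (i) are those of \cite[Th.~7.1, Cor.~7.4, Th.~7.7]{EQ19}, respectively.
The equivalence of (g) and (h) in that case is due to Labute \cite[Prop.~6]{Lab67}.

\begin{thm}
\label{thm:equivalences}
For a torsion free cyclotomic pro-$p$ pair $\calG=(G,\theta)$, each of the following conditions implies all the others.
\begin{enumerate}
\item[(a)]
$\calG$ is Kummerian.
\item[(b)]
$\calG/K(\calG)\isom A'\rtimes(\calG/\Ker(\theta))$ with $A'$ free abelian.
\item[(c)]
$\Ker(\theta)/K(\calG)$ is torsion free.
\item[(d)]
$G/K(\calG)$ is torsion free.
\item[(e)]
For every cover $\calG'\to\calG$ with $\calG'$ Kummerian, the induced morphism $\calG'/K(\calG')\to\calG/K(\calG)$ is an isomorphism.
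\item[(f)]
For some cover $\calS=(S,\hat\theta)\to\calG$ with $S$ a free pro-$p$ group, the induced morphism $\calS/K(\calS)\to\calG/K(\calG)$ is an isomorphism.
\item[(g)]
The map $H^1(G,\dbZ/p^n)\to H^1(G,\dbZ/p)$ is onto for every $n\geq1$, where $G$ acts through $\theta$.
\item[(h)]
Every map $\alpha\colon X\to\dbZ_p$ converging to $0$ is the restriction of a 1-cocycle $G\to\dbZ_p$.
\item[(i)]
$K(\calG)$ is the set of common zeros of all 1-cocycles $G\to\dbZ_p$.
\end{enumerate}
\end{thm}

In (f), the group $S$ is automatically finitely generated if $G$ is.

\begin{proof}
Conditions (a)--(d) are equivalent by \eqref{eq:split}, since $G/N$ is torsion free and the group $A'$ in (b) is necessarily the kernel $A$ of the character.
By \eqref{eq:B}, they say that $B$ is torsion free.

\medskip

(a)$\Rightarrow$(h): \quad
By Lemmas \ref{lem:Frattini} and \ref{lem:abelian}, the homomorphism $\dbZ_p^X\to B$, $(\lambda_x)\mapsto\sum_x\lambda_xu(x)$, is an isomorphism.
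So we may define $f\colon B\to\dbZ_p$ by $f(\sum_x\lambda_xu(x))=\sum_x\lambda_x\alpha(x)$, and $f\circ u$ extends $\alpha$.

\medskip

(h)$\Rightarrow$(g): \quad
An element of $H^1(G,\dbZ/p)$ is a homomorphism $\chi\colon G\to\dbZ/p$.
Let $\alpha(x)\in\{0,\ldots,p-1\}$ represent $\chi(x)$.
Almost all $\alpha(x)$ are $0$, so $\alpha$ extends to a 1-cocycle $c\colon G\to\dbZ_p$.
Then $c\bmod p$ agrees with $\chi$ on $X$, hence everywhere, and the class of $c\bmod p^n$ lifts $\chi$.

\medskip

(g)$\Rightarrow$(a): \quad
There are no nonzero coboundaries $G\to\dbZ/p$, so every 1-cocycle $G\to\dbZ/p$ lifts to a 1-cocycle $G\to\dbZ/p^n$.
By Proposition~\ref{prop:universal}, every homomorphism $B\to\dbZ/p$ lifts to $\dbZ/p^n$.

Suppose that $B$ has a nonzero torsion element.
As $\bigcap_mp^mB=0$, we can write it as $p^mb$ with $b\notin pB$.
Choose $n$ with $p^{n-1}b=0$, and lift to $f\colon B\to\dbZ/p^n$ a homomorphism $B\to\dbZ/p$ which is nonzero at $b$.
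Then $f(b)$ is a unit of $\dbZ/p^n$ killed by $p^{n-1}$, which is absurd.

\medskip

(a)$\Rightarrow$(i): \quad
Every 1-cocycle vanishes on $K=u\inv(\{0\})$.
As $B$ is a product of copies of $\dbZ_p$, the coordinates of $u$ are 1-cocycles $G\to\dbZ_p$, and their common zero set is $K$.

\medskip

(i)$\Rightarrow$(c): \quad
The restrictions to $N$ of the 1-cocycles embed $N/K$ in a product of copies of $\dbZ_p$.

\medskip

(a)$\Rightarrow$(e): \quad
Let $\varphi\colon\calG'=(G',\theta')\to\calG$ be any cover.
It is onto by the Frattini argument, and $\calG'$ is torsion free.
Let $u'\colon G'\to B'$ be the universal 1-cocycle of $\calG'$.
Since $u\circ\varphi$ is a 1-cocycle, $u\circ\varphi=\psi\circ u'$ for some homomorphism $\psi\colon B'\to B$.
By Lemmas \ref{lem:Frattini} and \ref{lem:abelian}, $\psi$ is an isomorphism.
Comparing the zero sets of $u\circ\varphi$ and $u'$ gives $\varphi\inv(K(\calG))=K(\calG')$.

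\medskip

For the last two implications we note that a torsion free pair $\calS=(S,\hat\theta)$, with $S$ free on a basis $Y$, is Kummerian.
Indeed, if $\alpha\colon Y\to\dbZ_p$ converges to $0$, then $y\mapsto(\alpha(y),\hat\theta(y))$ extends to a homomorphism $S\to\dbZ_p\rtimes(1+p\dbZ_p)$.
Its second coordinate is $\hat\theta$, so its first coordinate is a 1-cocycle extending $\alpha$.
Thus $\calS$ satisfies (h), and therefore (a) and (d).

\medskip

(e)$\Rightarrow$(f): \quad
Take $S$ free on $X$, and let $\hat\theta$ be the composite $S\to G\to1+p\dbZ_p$.

\medskip

(f)$\Rightarrow$(d): \quad
The group $G/K(\calG)\isom S/K(\calS)$ is torsion free.
\end{proof}

\begin{rem}
The assumption on $\Img(\theta)$ cannot be dropped.
Let $p=2$, let $G=\langle x\rangle\isom\dbZ_2$, and let $\theta(x)=-1$.
Since $G$ is free, (g) and (h) hold.
But $N=\langle x^2\rangle$ and $K=\langle x^4\rangle$, so the pair is not Kummerian.
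\end{rem}

\section{Groups which are not maximal pro-$p$ Galois groups}
\label{sec:not Galois}

For completeness we deduce \cite[Th.~8.1]{EQ19}.
The choice of the 1-cocycle below is taken from there.
The only change is that the estimates of \cite[Lemma~6.4]{EQ19} are read off from congruence subgroups.
Related restrictions were obtained by Min\'a\v c, Rogelstad and T\^an \cite{MRT20}, using explicit radical extensions.

The lower $p$-central series of a pro-$p$ group $S$ is given by $S^{(1,p)}=S$ and $S^{(i+1,p)}=(S^{(i,p)})^p[S,S^{(i,p)}]$.

\begin{thm}
\label{thm:relations}
Let $S$ be a free pro-$p$ group with basis $x_1,\ldots,x_d$, put $S_1=\langle x_2,\ldots,x_d\rangle$, and let $G=S/R$ with $R\leq\Frat(S)$ normal in $S$.
Assume that $R$ contains one of the following:
\begin{enumerate}
\item[(i)]
an element $x_1^\lambda s$ with $0\neq\lambda\in p\dbZ_p$ and $s\in S_1$;
\item[(ii)]
an element $x_1^\lambda st$ with $\lambda\in p\dbZ_p\setminus p^k\dbZ_p$, $s\in S_1\cap[S,S]$ and $t\in S^{(k+1,p)}\cap[S,S]$, for some $k\geq2$.
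\end{enumerate}
Then no torsion free pair $(G,\theta)$ is Kummerian.
In particular, $G$ is not isomorphic to $G_F(p)$ for any field $F$ containing a root of unity of order $p$, and containing $\sqrt{-1}$ if $p=2$.
\end{thm}
\begin{proof}
Suppose that $(G,\theta)$ is torsion free and Kummerian, and regard functions on $G$ as functions on $S$.
The images of the $x_i$ form a minimal generating set of $G$.
So Theorem~\ref{thm:equivalences}(h) gives a 1-cocycle $c\colon G\to\dbZ_p$ with $c(x_1)=1$ and $c(S_1)=\{0\}$.
Let $\Gamma_i=1+p^iM_2(\dbZ_p)$, and consider the homomorphism
\[
\rho\colon S\longrightarrow\Gamma_1,\qquad
\rho(g)=\begin{bmatrix}\theta(g)&p\,c(g)\\0&1\end{bmatrix}.
\]
It is trivial on $R$, and $\rho(s)$ is diagonal.
Put $q=\theta(x_1)$.
The upper right entry of $\rho(x_1)^\lambda$ is $p\lambda$ if $q=1$, and $p(q^\lambda-1)/(q-1)$ otherwise; this is clear for positive integers $\lambda$, and follows in general by continuity.
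Since $\lambda\neq0$ and $\Img(\theta)$ is torsion free, $q^\lambda=1$ only if $q=1$.
So this entry is nonzero.

In case (i), $\rho(x_1)^\lambda=\rho(s)\inv$ is diagonal, a contradiction.

In case (ii), $\theta(s)=\theta(t)=1$.
Hence $\rho(s)=1$ and $q^\lambda=1$, so $q=1$.
From $\Gamma_i^p[\Gamma_1,\Gamma_i]\leq\Gamma_{i+1}$ we get $\rho(S^{(k+1,p)})\leq\Gamma_{k+1}$.
Therefore $\rho(x_1)^\lambda=\rho(t)\inv$ lies in $\Gamma_{k+1}$, and $p\lambda\in p^{k+1}\dbZ_p$, again a contradiction.

The last assertion follows from Theorem~\ref{thm:Galois}(b).
\end{proof}

\end{document}
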